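\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{conj}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title[The gap conjecture for nonnegative Ricci curvature]{The gap conjecture for K\"ahler manifolds with nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $(M^n,p)$ be a complete noncompact K\"ahler manifold with $Ric\geq0$, and let $\theta(r)=r^2\fint_{B(p,r)}S$. G. Liu conjectured that $\liminf_{r\to\infty}\theta(r)=0$ forces $M$ to be Ricci flat, and asked whether $\theta$ always has a limit. We prove the following. 1. The conjecture is false for every $n\geq3$, even when the volume ratio decays arbitrarily slowly. For every $n\geq 2$, the limit can fail to exist. 2. The conjecture is true for surfaces with $S\leq C/r^2$. In dimension two, this removes the hypotheses on volume growth, the full curvature tensor and the K\"ahler potential from Liu's rigidity theorem. The same result holds in all dimensions if the volume growth is at most quartic, or if the Ricci form has a sublinear potential.
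\end{abstract}
\maketitle

\section{Introduction}

Upper bounds for the integral of scalar curvature under $Ric\geq0$ have been studied intensively. See \cite{JL} for a recent bound on noncollapsed K\"ahler manifolds, and \cite{HZ}\cite{Xu} for Riemannian counterexamples. This paper is about lower bounds. For a complete noncompact K\"ahler manifold $(M^n,p)$ with scalar curvature $S$, put
$$B_r=B(p,r),\qquad \theta(r)=r^2\fint_{B_r}S,$$
where $\fint$ denotes the average.

Suppose the bisectional curvature is nonnegative. Ni's gap theorem \cite{Ni} says that $\liminf\theta=0$ only if $M$ is flat, and Liu \cite[Theorem 2]{L1} proved that $\lim\theta$ exists. For nonnegative Ricci curvature, Liu obtained the following rigidity.

\begin{theorem}[{\cite[Theorem 5, Corollary 5]{L1}}]\label{liu}
Let $M^n$, $n\geq2$, be a complete K\"ahler manifold with $Ric\geq0$ and Euclidean volume growth. Suppose that (A) $|Rm|\leq C/r^2$, or that (B) $S\leq C/r^2$ and $\omega$ is $dd^c$-exact. Then $M$ is Ricci flat as soon as it has a Ricci flat tangent cone at infinity. In case (A), it is enough that $\liminf\theta=0$.
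\end{theorem}

He proposed that all the auxiliary hypotheses are unnecessary.

\begin{conj}[{\cite[Conjecture 2]{L1}}]
A complete noncompact K\"ahler manifold with $Ric\geq0$ and $\liminf\theta=0$ is Ricci flat.
\end{conj}

In the same place he asked whether $\lim\theta$ exists whenever $Ric\geq0$. He later proved that it does under Euclidean volume growth and (A), provided $n=2$ or some tangent cone is $\mathbb{Q}$-Gorenstein \cite{L2}. Pang \cite{P} confirmed the conjecture when $Ric$ has compact support. Our first result disproves it in general.

\begin{theorem}\label{counter}
Let $n\geq3$, and let $\psi(r)>0$ be any function tending to zero as $r\to\infty$. There is a complete noncompact K\"ahler manifold $(M^n,p)$ with $Ric\geq0$ such that
$$\liminf_{r\to\infty}\theta(r)=0,\qquad\limsup_{r\to\infty}\theta(r)=\infty.$$
Moreover, $\vol(B_r)\geq\psi(r)r^{2n}$ for all large $r$, and $Ric=dd^cu$ for a smooth function with $0\leq u=o(r)$.
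\end{theorem}

A simpler example shows that the question about the limit has a negative answer in dimension two as well.

\begin{theorem}\label{nolimit}
There is a complete K\"ahler surface with $Ric\geq0$ on which $\lim\theta$ does not exist.
\end{theorem}

We next turn to positive results. Both (A) and (B) include the bound $S\leq C/r^2$. On surfaces, this is the only auxiliary hypothesis that has to be kept.

\begin{theorem}\label{gap}
Let $(M^n,p)$, $n\geq2$, be a complete noncompact K\"ahler manifold with $Ric\geq0$, $S\leq C_0/r^2$ and $\liminf\theta=0$. If $n=2$, then $M$ is Ricci flat. The same holds for any $n$ under either of the following conditions:
\begin{itemize}
\item[(a)] $\vol(B_r)=O(r^4)$;
\item[(b)] $Ric=dd^cu'$ for a smooth function with $u'\leq o(r)$.
\end{itemize}
\end{theorem}

No lower bound on the volume is assumed. In Theorem \ref{liu}, a Ricci flat tangent cone gives $\liminf\theta=0$, by \cite[Lemmas 2 and 5]{L1}. So Theorem \ref{gap} contains the case $n=2$ of Theorem \ref{liu}. The manifolds of Theorem \ref{counter} satisfy (b), hence the pointwise bound cannot be dropped from Theorem \ref{gap}. We do not settle the conjecture for surfaces without that bound. Nor do we settle its weaker version, in which $\lim\theta=0$ is assumed.

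Here is an outline of the proofs. The threefold in Theorem \ref{counter} has a torus action and infinitely many invariant divisors, indexed by lattice points in a strip of irrational slope. On large scales it resembles a Ricci flat metric with cone angles along the divisors. The angles tend to $2\pi$ at one edge of the strip and to $0$ at the other. Along a sequence of scales, we arrange that every divisor meeting the ball has either angle close to $2\pi$ or very small area.

The use of widely separated scales follows Anderson--Kronheimer--LeBrun \cite{AKL} and Hattori \cite{Ha}. Divisors of small area were suggested by the Taub-NUT type metrics on $\C^3$ of Y. Li \cite{YLi} and Apostolov--Cifarelli \cite{AC}. We do not glue these models. Our metric is a limit of solutions of the Calabi conjecture on compact orbifolds, and the main estimate comes from applying the heat flow to Calabi's diastasis.

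For Theorem \ref{gap}, we pass from the Poisson equation to the Poincar\'e--Lelong equation, as in \cite{MSY}\cite{NST}. The resulting potential is almost constant on long annuli. Unless it is constant, this violates the log-convexity of Bergman kernels \cite{B}\cite{GZ}.

\medskip

Notation: $dd^c=\sqrt{-1}\partial\overline\partial$, $\Delta=\mathrm{tr}_\omega dd^c$, $S=\mathrm{tr}_\omega Ric$ and $P_t=e^{t\Delta}$. Thus $\Delta$ and $S$ are half of their Riemannian counterparts, and we normalize $\langle\nabla f,\nabla h\rangle$ in the same way. Unless other dependence is indicated, $C$ depends only on the dimension.

We use the standard analysis under $Ric\geq0$ freely (see \cite{Li}\cite{LY}\cite{SC}\cite{DWZ}), also on compact orbifolds, where the proofs are the same. This includes volume comparison, Gaussian heat kernel bounds, the mean value inequality, and the Sobolev--Poincar\'e inequality from $W^{1,1}$ to $L^{2n/(2n-1)}$. The gradient estimate will be used in the form
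\begin{equation}\label{grad}
\sup_{B(q,r)}(|w|+r|\nabla w|)\leq C\fint_{B(q,2r)}|w|+Cr^2\Big(\fint_{B(q,2r)}|\Delta w|^{2n+1}\Big)^{\frac1{2n+1}}.
\end{equation}
If $w\geq0$, the Harnack inequality allows us to replace $\fint|w|$ by $w(q)$. For a positive measure $\mu$ and a function $w\geq 0$, we have $|\nabla P_s\mu|\leq Cs^{-1/2}P_{2s}\mu$ and $\fint_{B_r}w\leq CP_{r^2}w(p)$. Hence, for any $w$ to which Duhamel's formula $w=P_tw-\int_0^tP_s\Delta w\,ds$ applies,
\begin{equation}\label{duh}
\fint_{B_r}|\nabla w|\leq C\int_0^ts^{-1/2}P_{r^2+2s}|\Delta w|(p)\,ds+Ct^{-1/2}P_{r^2+2t}|w|(p).
\end{equation}

\section{The case without pointwise decay}

Proof of Theorem \ref{counter}:

It is enough to treat $n=3$. Indeed, the function $\theta'$ of $M\times\C^{n-3}$ satisfies $C^{-1}\theta(r/2)\leq\theta'(r)\leq C\theta(r)$, and the other assertions pass to the product after changing $\psi$.

Below, $x,v$ are vectors in $\R^3$ and $y,m$ are covectors. We write $x_m=m(x)$ and $y_v=\langle y,v\rangle$. Define covectors
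$$\tau(v)=v_3,\qquad\alpha(v)=\tfrac14(v_1+\sqrt2v_2+v_3),\qquad\beta=\tau-\alpha,$$
and the strip $\mathcal S=\{\tau=1,\ \alpha>0,\ \beta>0\}$. For $v\in\mathcal S$, put $\hat v=v/\beta(v)$ and $G(v)=\alpha(\hat v)$. Let $Q_0\subset\mathcal S$ be the triangle with vertices $(0,0,1),(1,0,1),(0,1,1)$.

\begin{claim}\label{triangles}
There are lattice triangles $Q_0\subsetneq Q_1\subsetneq\cdots$ in $\mathcal S$ with the following property. For each odd $k$, the vertices of $Q_k$ are $a,b,c$, those of $Q_{k+1}$ are $a,b,c'$, and $\hat c=\lambda_1\hat a+\lambda_2\hat b+\lambda_3\hat c'$, where
\begin{equation}\label{lambda}
\lambda_1,\lambda_2\geq\tfrac14,\quad\lambda_3>0,\quad G(c')\geq k,\quad G(a)+G(b)+\lambda_3G(c)\leq\tfrac1k.
\end{equation}
\end{claim}
\begin{proof}
The map $v\mapsto(G(v),\hat v_2)$ is a projective equivalence from $\mathcal S$ to $(0,\infty)\times\R$. Consider the lattice points of $\mathcal S$ with $\alpha$ in a given open subinterval of $(0,1)$. As $\sqrt2$ is irrational, their coordinates $v_2$ form a subset of $\mathbb Z$ with bounded gaps.

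Given $Q_{k-1}$, choose lattice points $c,c'$ with $G(c)>\max(k,\max_{Q_{k-1}}G)$ and $G(c')\geq4kG(c)^2$. Fix a small $\epsilon<\min(\frac1{4k},\min_{Q_{k-1}}G)$. Choose lattice points $a,b$ with $G(a),G(b)<\epsilon$, such that $-\hat a_2$ and $\hat b_2$ are very large and have ratio in $(\frac23,\frac32)$. Then $Q_{k-1}$ lies inside $abc$, the point $c$ lies inside $abc'$, and $\frac12<\lambda_1/\lambda_2<2$. Since $\sum\lambda_i=1$ and $\lambda_3\leq G(c)/G(c')$, we get (\ref{lambda}).
\end{proof}

Let $V_k=Q_k\cap\mathbb Z^3$ and $V=\bigcup V_k$. Let $m^k_1,m^k_2,m^k_3$ be the basis dual to the vectors $\hat v$, where $v$ runs over the vertices of $Q_k$. Write the cone over $Q_k$ as $\{n_1,n_2,n_3\geq0\}$ with covectors $n_i$, and put
$$h_k=\max(0,-n_1,-n_2,-n_3).$$
For even $k$, take $n_i=m^k_i$. For odd $k$, let $m_i=m_i^{k+1}$ be dual to $\hat a,\hat b,\hat c'$, and take
$$n_1=\tfrac{\lambda_3}{\lambda_1}m_1-m_3,\qquad n_2=\tfrac{\lambda_3}{\lambda_2}m_2-m_3,\qquad n_3=m_3.$$
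With this choice, $h_k$ is linear on the cones over $abc$, $acc'$ and $bcc'$, and $h_k(\hat c')=1$.

Given positive numbers $R_0,R_1,\ldots$, define for $v\in V$
$$e_v=v_1^2+v_1v_2+v_2^2-v_1-v_2+\sum_kR_kh_k(v)+\epsilon_v,\qquad l_v(y)=y_v+e_v.$$
Here $\epsilon_v=0$ on $V_0$. The other $\epsilon_v\in[0,\frac12)$ are chosen last, so that no four points $(v,e_v)$ are coplanar. Then $e_v=0$ on $V_0$, and $e_v\geq1+\sum R_kh_k(v)$ elsewhere. Set
$$\Pi_k=\bigcap_{v\in V_k}\{l_v\geq0\},\qquad\Pi=\bigcap_k\Pi_k,\qquad\delta_k=\sum_{v\in V\setminus V_k}\frac{|v|}{\sqrt{\beta(v)e_v}}.$$
The contribution of $V_{i+1}\setminus V_i$ to this sum tends to zero as $R_i\to\infty$, whatever the other parameters are. We choose the $R_k$ successively. Thus \emph{we may impose any lower bound on $R_k$, and any positive upper bound on $\delta_k$, that depend only on $k$ and $R_0,\ldots,R_{k-1}$}. To begin with, let $\delta_k\leq2^{-k}$. Note that
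\begin{equation}\label{far}
e_v\geq\delta_k^{-2}|v|\qquad(v\in V\setminus V_k).
\end{equation}
In particular, on any bounded set, $\Pi_k=\Pi$ for large $k$.

The $h_k$ are convex, and $i^2+ij+j^2\geq1$ on $\mathbb Z^2\setminus\{0\}$. So for each $v\in V$, some affine function equals $e_v$ at $v$ and is less than $e_w$ at all other $w\in V$. Hence the lower convex hull of $\{(v,e_v):v\in V_k\}$ gives a triangulation of $Q_k$ that uses every lattice point. By Pick's theorem its triangles are unimodular. Therefore $\Pi_k$ and $\Pi$ are Delzant polyhedra, and $0$ is a vertex of each.

Let $Z$ be the toric threefold defined by the normal fan of $\Pi$. On its open orbit $(\C^*)^3$, put $x=(\log|\zeta_i|^2)_{i}$. A vertex with normals $w_1,w_2,w_3$ gives a chart $\C^3$ in which
\begin{equation}\label{chart}
x=\sum_i(\log|z_i|^2)\,w_i.
\end{equation}
Let $D_v$ be the divisor of $v$, and let $p$ be the fixed point of the vertex $0$. We absorb the volume $(2\pi)^3$ of the torus into the Lebesgue measure $dy$. Let $\sigma_v$ be the measure on $\{l_v=0\}$ with $d\sigma_v\,dl_v=dy$, and let $\nu_k$ be the $dy$-volume of the parallelepiped spanned by the $m_i^k$.

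Fix a smooth convex function $F$ with $F(s)=0$ for $s\leq-1$ and $F(s)=s$ for $s\geq1$. Since $x_\alpha\to-\infty$ along every $D_v$, the function $u=F(x_\alpha)$ is smooth and psh on $Z$.

\begin{prop}\label{exist}
There is a torus invariant domain $M\subset Z$ containing $p$, with a complete invariant K\"ahler metric and a moment map $y:M\to\Pi$, $y(p)=0$, such that:
\begin{itemize}
\item[(1)] $Ric=dd^cu$, $\ \Delta y=\beta+(1-F'(x_\alpha))\alpha$, and $\langle\nabla x_m,\nabla y_v\rangle=m(v)$.
\item[(2)] $\Delta x_m=\sum_vm(v)\mu_v$, where $\mu_v$ is a positive measure on $D_v$ and $y_*\mu_v\leq\sigma_v$.
\item[(3)] $\fint_{B_1}x=0$, and for all $k,m,r$,
$$\fint_{B_r}|\nabla x_m|\leq\frac Cr\max_{v\in V_k}|m(\hat v)|+C|m|\delta_k.$$
\item[(4)] If $r\delta_k\leq1/C_k$, then $B_{4r}$ meets no $D_v$ with $v\notin V_k$, and $\vol(B_r)\geq C^{-1}\nu_kr^6$.
\end{itemize}
Here $C$ is an absolute constant, and $C_k$ depends only on $Q_k$.
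\end{prop}

\begin{proof}
\emph{Step 1. Compact approximations.} Fix $J$. Let $\xi$ be the sum of the vertices of $Q_J$, and in this proof let $n_1,n_2,n_3$ be the basis dual to these vertices. For large $T$, consider the simple polytope $\Pi_J\cap\{l_\infty\geq0\}$, where $l_\infty=T-y_\xi$. Giving the new facet the normal $-\xi$, we obtain a compact toric orbifold $X$ with a K\"ahler class \cite{LT}. It is smooth away from the new divisor $D_\infty$.

Let $\kappa=4-\alpha(\xi)=1+\beta(\xi)$. For $\gamma\leq0$, define the smooth convex function
$$f(x)=-x_\tau+\widetilde{\max}\big\{\gamma+F(x_\alpha-\gamma),\ \gamma+4x_{n_i},\ x_\alpha+\kappa x_{n_i}\ (i=1,2,3)\big\}.$$
Here $\widetilde\max$ is the regularized maximum \cite[I.5.18]{De}, chosen to ignore entries that are more than $2$ below the largest.

We check that $e^{-f}dx$, times Haar measure on the torus, is a smooth positive volume form on $X$. In a uniformizing chart (\ref{chart}), this means that $f+x_m$ is smooth, where $m(w_i)=1$ for all $i$. If a covector $m'$ is nonnegative on the $w_i$, then $x_{m'}$ is continuous with values in $[-\infty,\infty)$, and smooth where finite. Call such a function, plus a constant, admissible.
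\begin{itemize}
\item At a vertex of $\Pi_J$ we have $m=\tau$. The first entry is smooth and the others are admissible.
\item At any other vertex, the normals are $-\xi$ and two points on an edge $\{n_i=0\}$ of $Q_J$, so $m=\tau-4n_i$. Subtract $4x_{n_i}$ from all entries. The first one is then smooth off $D_\infty$ and tends to $-\infty$ along $D_\infty$. The others are admissible, and one of them is constant.
\end{itemize}
In both cases $f+x_m$ is smooth.

By Yau's theorem for orbifolds \cite{Y}\cite[Section 6.5]{Jo}, the class contains a unique K\"ahler form $\omega$ whose volume form is proportional to this one. It is torus invariant and depends smoothly on $\gamma$. On the open orbit, $\omega=dd^c\varphi(x)$, the moment map is $y=d\varphi$, and
$$\det D^2\varphi=Ae^{-f}$$
for a constant $A$. Thus $Ric=dd^cf\geq0$. On invariant functions $\Delta=\varphi^{ij}\partial_i\partial_j$, so $\Delta y=-df$ and $\langle\nabla x_m,\nabla y_v\rangle=m(v)$. The map $y$ pushes the volume forward to $dy$. By Poincar\'e--Lelong,
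$$\Delta x_m=\sum_{v\in V_J}m(v)\mu_v-m(\xi)\mu_\infty,$$
where $\mu_v$ is $2\pi$ times the area measure of $D_v$. Its pushforward is $\sigma_v$ restricted to the facet.

In what follows, $C_J$ and $\eta$ are independent of $T$ and $\gamma$.

\begin{claim}\label{top}
We have $\mathrm{diam}\,X\leq C_J\sqrt T$ and $\fint_X|x|\leq C_J$. There is $\eta>0$ such that $l_\infty\geq T/2$ and all $x_{n_i}\leq-3$ on $B_{\eta\sqrt T}$.
\end{claim}

To see this, note that $\beta$ lies in the interior of the simplex with vertices $0,\kappa n_1,\kappa n_2,\kappa n_3$. Hence
$$C_J^{-1}|x|\leq\max_i(-x_\beta,\ \kappa x_{n_i}-x_\beta)\leq f\leq C_J(1+|x|),$$
which gives $\fint_X|x|\leq C_J$. Join two points $x,x'$ by a segment. By Cauchy--Schwarz, their torus orbits are at distance at most
$$\langle y-y',x-x'\rangle^{1/2}\leq C_J\sqrt{T|x-x'|}.$$
Let the invariant function $d(p,\cdot)$ attain its maximum $\rho$ at $p'$. Each of $B(p,\rho/4)$ and $B(p',\rho/4)$ carries a definite fraction of the total volume, so each contains a point with $|x|\leq C_J$. Thus $\rho\leq C_J\sqrt T$.

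Next, $|y|\leq C_JT$ and $|\Delta y|\leq C_J$, so $|\nabla y|\leq C_J\sqrt T$ by (\ref{grad}). Hence $l_\infty\geq T/2$ on a ball $B=B_{\sqrt T/C_J}$. On $B$, a multiple of $x_{n_i}$ equals $\log|g_i|^2$, where $g_i$ is a holomorphic monomial vanishing at $p$. The diameter bound gives $\fint_B|x|\leq C_J$. By the mean value inequality for $(x_{n_i})_+$, we have $|g_i|\leq C_J$ on $\frac12B$. Then (\ref{grad}) gives $|g_i|\leq C_Jd(p,\cdot)/\sqrt T$ on $\frac14B$. This proves Claim \ref{top}.

On $B_{\eta\sqrt T}$ we therefore have $f=-x_\tau+\gamma+F(x_\alpha-\gamma)$ and $x_\alpha<0$. Assume $\eta\sqrt T>1$. The quantity $\fint_{B_1}x_\alpha-\gamma$ is continuous in $\gamma$ and negative at $\gamma=0$. It tends to $+\infty$ as $\gamma\to-\infty$, because $\fint_{B_1}|x|\leq C_JT^3$. Fix $\gamma$ where it vanishes. After translating $x$, which is an automorphism of $X$, and renaming $A$, we get
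\begin{equation}\label{ma}
\fint_{B_1}x=0,\qquad\det D^2\varphi=Ae^{x_\tau-F(x_\alpha)}\quad\text{on }B_{\eta\sqrt T}.
\end{equation}
So (1) holds on this ball. In particular, $\beta(v)\leq\Delta l_v\leq1$ there.

\medskip
\emph{Step 2. The main estimate.} We show that for $t\leq\eta^2T$,
\begin{equation}\label{main}
\sum_{v\in V_J}(e_v+\beta(v)t)\,P_t\mu_v(p)+T\,P_t\mu_\infty(p)\leq C.
\end{equation}
For $q\in B_{\sqrt t}$ in the open orbit, consider the toric version of the diastasis,
$$E_q=\varphi(x)-\varphi(x(q))-\langle y(q),x-x(q)\rangle.$$
By convexity $E_q\geq0=E_q(q)$. In the chart of a vertex $y_0$, the function $\varphi-\langle y_0,x\rangle$ is a smooth potential for $\omega$. By (\ref{chart}),
$$\Delta E_q=3-\sum l_v(q)\mu_v,$$
where $l_v(q)$ means $l_v(y(q))$ and the sum includes $v=\infty$. As $P_{3t}E_q(q)\geq0$,
$$\sum l_v(q)\int_0^{3t}P_s\mu_v(q)\,ds\leq9t.$$
The Li--Yau Harnack inequality gives $P_t\mu_v(p)\leq CP_s\mu_v(q)$ for $2t\leq s\leq3t$. Hence
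$$\sum l_v(q)P_t\mu_v(p)\leq C.$$
We average this over $q\in B_{\sqrt t}$, where $l_\infty\geq T/2$. For $v\in V_J$, Laplacian comparison shows that $l_v-C^{-1}\beta(v)d(p,\cdot)^2$ is subharmonic on this ball. By the mean value inequality and the maximum principle,
$$C\fint_{B_{\sqrt t}}l_v\geq\sup_{B_{\sqrt t/2}}l_v\geq e_v+C^{-1}\beta(v)t.$$
This proves (\ref{main}).

Now apply (\ref{duh}) to the untranslated function $x_m$, with $t=\eta^2T/4$ and $r^2\leq t$. By (\ref{main}), the divisors with $v\in V_k$ together contribute at most
$$C\max_{V_k}|m(\hat v)|\int_0^\infty\frac{ds}{\sqrt s\,(r^2+2s)}\leq\frac Cr\max_{V_k}|m(\hat v)|.$$
Each $v\in V_J\setminus V_k$ contributes at most
$$C|m||v|\int_0^\infty\frac{ds}{\sqrt s\,(e_v+\beta(v)s)}=\frac{C\pi|m||v|}{\sqrt{\beta(v)e_v}}.$$
By (\ref{main}) and Claim \ref{top}, the divisor $D_\infty$ and the last term of (\ref{duh}) contribute at most $C_J|m|/\sqrt T$. Fix $T$ so large that $C_J/\sqrt T\leq\delta_J$ and $\eta\sqrt T\geq8J$. Call the resulting orbifold $(X_J,\omega_J)$. Then (3) holds on $X_J$ for $k\leq J$ and $r\leq4J$.

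\medskip
\emph{Step 3. Volume.} Let $k,r\leq J$. For $v\in V_0$ we have $y_v\geq0=y_v(p)$ and $0\leq\Delta y_v\leq1$ on $B_{8r}$. Since $V_0$ is a basis, (\ref{grad}) gives
\begin{equation}\label{ybound}
|y|\leq Cr^2,\qquad|\nabla y|\leq Cr\qquad\text{on }B_{4r}.
\end{equation}
Together with (\ref{far}), this proves the first assertion of (4).

Write $y=\sum Y_im_i^k$. Let $\chi$ be a cut-off function of $d(p,\cdot)$, equal to $1$ on $B_r$ and supported in $B_{2r}$, with $|\nabla\chi|\leq C/r$. View it as a function on the polytope. We have $0\leq m_i^k(\hat v)\leq1$ for $v\in V_k$. So a ray in the direction $m_i^k$ can leave the polytope only through a facet on which $\chi=0$. Also
$$\partial\chi/\partial Y_i=\langle\nabla\chi,\nabla x_{m_i^k}\rangle.$$
Let $U=\vol(B_r)/\nu_k$, which is the $dY$-measure of $y(B_r)$. If $r\delta_k\leq1/C_k$, then by (3) the projection of $y(B_r)$ along the $Y_i$-axis has area at most
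$$\int|\partial\chi/\partial Y_i|\,dY\leq CU/r^2.$$
The Loomis--Whitney inequality gives $U^2\leq(CU/r^2)^3$. This is (4) on $X_J$.

\medskip
\emph{Step 4. The limit.} Fix $r$ and let $J\to\infty$. In this step, constants may depend on $r$ and $\Pi$, but not on $J$. By (3) and the Poincar\'e inequality, $\fint_{B_{2r}}|x|\leq C$. In particular $|x|\leq C$ at some point of $B_1$. Since $\varphi_{ij}=\langle\nabla y_i,\nabla y_j\rangle$, (\ref{ma}) and (\ref{ybound}) give $A\leq C$.

The set $y(B_{2r})$ lies in a fixed compact part of $\Pi$. By compactness, there are $\epsilon>0$ and finitely many vertices of $\Pi$ with the following property: for each $q\in B_r$, one of these vertices satisfies $l_v(q)\geq\epsilon|v|$ for all facets not containing it. By (\ref{ybound}), a ball of definite radius about $q$ lies in the chart (\ref{chart}) of that vertex. This is also a chart of $Z$.

On this ball the functions $\log|z_i|^2$ are subharmonic and bounded in mean. So $|z_i|+|\nabla z_i|\leq C$ on a smaller ball, and thus $\omega_J\geq C^{-1}dd^c|z|^2$. In these coordinates, (\ref{ma}) says that $\det(g_{i\bar j})=Ae^{-u}$. It follows that $A\geq C^{-1}$ and $\omega_J\leq Cdd^c|z|^2$. The Evans--Krylov and Schauder estimates now bound all derivatives of $\omega_J$.

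Thus the balls $B_r\subset X_J$ lie in a fixed compact subset of $Z$, and on them $\omega_J$ is uniformly equivalent to a fixed metric, with bounded derivatives. The functions $(r-d_J(p,\cdot))_+$, extended by zero, are uniformly Lipschitz on $Z$. Along a diagonal subsequence they converge, for all $r$, to $(r-d)_+$ for some $d:Z\to[0,\infty]$, and $\omega_J$ converges smoothly on compact subsets of $M=\{d<\infty\}$. The function $d$ is proper on $M$ and is the distance from $p$ in the limit metric. Hence $M$ is complete, and (1)--(4) pass to the limit.
\end{proof}

We now choose the parameters. Fix an odd $k$, with $a,b,c,c'$ as in Claim \ref{triangles}. Put $R=R_k$ and $r=\sqrt R$, and require $\delta_{k+1}\leq1/R$. Below, $O(1)$ and $o(1)$ refer to $R\to\infty$ with $k,R_0,\ldots,R_{k-1}$ fixed. They are uniform in all later choices. For large $R$, part (4) of Proposition \ref{exist} applies with index $k+1$, and (3) gives
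\begin{equation}\label{osc}
r\fint_{B_{2r}}|\nabla x|=O(1).
\end{equation}

\begin{claim}\label{bulk}
$\fint_{B_{2r}}(2-x_\alpha)_+=o(1)$.
\end{claim}
\begin{proof}
If $m\geq0$ on $V_{k+1}$, then $x_m$ is subharmonic on $B_{4r}$. By (\ref{osc}) and the Poincar\'e and mean value inequalities,
$$\fint_{B_{2r}}x_m\geq\sup_{B_r}x_m-O(1).$$
Let $\alpha_0=\min_{V_{k+1}}\alpha>0$. For $m=\alpha-\alpha_0\tau$, the supremum is nonnegative, because $\fint_{B_1}x=0$. For $m=\tau$, we have $x_\tau=\log|\zeta_3|^2$, where $\zeta_3$ is holomorphic, $\zeta_3(p)=0$ and $\sup_{B_1}|\zeta_3|\geq1$. By (\ref{grad}), $\sup_{B_r}|\zeta_3|\geq r/C$. Therefore
$$L:=\fint_{B_{2r}}x_\alpha\geq\alpha_0\log R-O(1).$$
Finally, $(2-x_\alpha)_+\leq(L-2)^{-1/5}|x_\alpha-L|^{6/5}$. The claim follows from (\ref{osc}) and the Sobolev--Poincar\'e inequality.
\end{proof}

Both $u-x_\alpha$ and $1-F'(x_\alpha)$ lie between $0$ and $(2-x_\alpha)_+$. Use the coordinates
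$$(Y_1,Y_2,Y_3)=(y_{\hat a},y_{\hat b},y_{\hat c'}),$$
in which $\beta=(1,1,1)$ and $\alpha=(G(a),G(b),G(c'))$. By (1) and Claim \ref{bulk}, $\fint_{B_{2r}}|\Delta Y_i|^7=1+o(1)$. For $v\in V_{k+1}$ we have
\begin{equation}\label{ev}
e_v=Rh_k(v)+O(1).
\end{equation}
Hence, for large $R$, the function $Y_i+2R$ is nonnegative, and it equals $2R$ at $p$. By (\ref{grad}),
\begin{equation}\label{Y}
|\nabla Y_i|\leq Cr\quad\text{on }B_r.
\end{equation}
So there is an absolute constant $\epsilon_0\in(0,\frac12)$ such that $y(B_{2\epsilon_0r})\subset RK$, where $K=\{\max|Y_i|\leq\frac12\}$.

\begin{claim}\label{flux}
Let $\mu=\Delta x_\alpha$. Then $\mu(B_{2\epsilon_0r})\leq\nu_{k+1}R^2\big(\frac2k+o(1)\big)$.
\end{claim}
\begin{proof}
Let $\Phi(E)$ be the area of the projection of a set $E$ along $\alpha$. We normalize it so that, for planar $E$, it is the absolute flux of $\alpha$ through $E$ in the coordinates $Y$. On the plane $\{l_v=0\}$ we then have $\alpha(v)\sigma_v=\nu_{k+1}\Phi$. Since all $\alpha(v)>0$, the projection is injective on $\partial\Pi_{k+1}$. So (2) gives
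$$\mu(B_{2\epsilon_0r})\leq\nu_{k+1}R^2\,\Phi(K\cap R^{-1}\partial\Pi_{k+1}).$$
Because $h_k$ is linear on the three cones listed earlier,
$$\Pi_*:=\bigcap_{v\in V_{k+1}}\{y_v+h_k(v)\geq0\}=\Big\{Y_1\geq0,\ Y_2\geq0,\ Y_3\geq-1,\ \sum\lambda_iY_i\geq0\Big\}.$$
By (\ref{ev}), any neighborhood of the compact set $K\cap\partial\Pi_*$ contains $K\cap R^{-1}\partial\Pi_{k+1}$ for large $R$. It remains to bound $\Phi(K\cap\partial\Pi_*)$.

The facet $Y_3=-1$ misses $K$. The facets $Y_1=0$ and $Y_2=0$ contribute at most $G(a)+G(b)$. The part of the last facet in $K$ is a graph over a subset of the triangle
$$Y_1,Y_2\geq0,\qquad\lambda_1Y_1+\lambda_2Y_2\leq\lambda_3/2,$$
whose area is $\lambda_3^2/(8\lambda_1\lambda_2)\leq2\lambda_3^2$. The flux per unit area of this triangle is $\alpha(\hat c)/\lambda_3$. So the last facet contributes at most $2\lambda_3G(c)$. Now apply (\ref{lambda}).
\end{proof}

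Take a Cheeger--Colding cut-off function $0\leq\chi\leq1$ \cite{CC}, equal to $1$ on $B_{\epsilon_0r}$ and supported in $B_{2\epsilon_0r}$, with $|\Delta\chi|\leq C/R$. Since $S=\Delta u$, Claims \ref{bulk} and \ref{flux} give
$$\int_{B_{\epsilon_0r}}S\leq\int\chi\,d\mu+\int(u-x_\alpha)\Delta\chi\leq\nu_{k+1}R^2\Big(\frac2k+o(1)\Big)+o(1)\frac{\vol(B_{2r})}R.$$
By (4), $\vol(B_{\epsilon_0r})\geq C^{-1}\nu_{k+1}R^3$. Thus $\theta(\epsilon_0r)\leq C/k+o(1)$.

On the other hand, by Claim \ref{bulk} we have $x_\alpha>1$ on at least half of $B_r$. On this set $\langle\nabla u,\nabla Y_3\rangle=G(c')\geq k$, so $|\nabla u|\geq k/(Cr)$ by (\ref{Y}). Taking each $R_k$ large enough, we obtain for all odd $k$
\begin{equation}\label{both}
\theta(\epsilon_0\sqrt{R_k})\leq\frac Ck,\qquad\sqrt{R_k}\fint_{B_{\sqrt{R_k}}}|\nabla u|\geq\frac kC,\qquad R_k\geq k.
\end{equation}
In particular $\liminf\theta=0$.

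As $\delta_k\to0$, (3) shows that $\fint_{B_r}|\nabla x|\to0$ when $r\to\infty$. Summing the Poincar\'e inequality over dyadic scales gives $\fint_{B_r}|x|=o(r)$. Since $u$ is subharmonic and $0\leq u\leq|x_\alpha|+1$, we get $u=o(r)$.

Suppose that $\theta\leq\Theta$ for all $r$. Then $P_tS(p)\leq C\Theta/t$. Apply (\ref{duh}) to $u$ and let $t\to\infty$. We find $r\fint_{B_r}|\nabla u|\leq C\Theta$ for all $r$, which contradicts (\ref{both}). Hence $\limsup\theta=\infty$.

Finally, the numbers $\nu_k$ depend only on the triangles. So we can fix in advance $\rho_k\uparrow\infty$ with $\psi(r)\leq C^{-1}\nu_{k+1}$ for $r\geq\rho_k$, and require $\rho_k\delta_k\leq1/C_k$. Then (4) gives $\vol(B_r)\geq\psi(r)r^6$ for $\rho_k\leq r\leq\rho_{k+1}$. Theorem \ref{counter} is proved.

\medskip
\medskip

Proof of Theorem \ref{nolimit}:

Let $\Sigma=\C$ carry a rotationally symmetric metric whose curvature $K\geq0$ has compact support in $\C\setminus\{0\}$. Assume $\int K\,dA=2\pi(1-b)$, where $0<b<1$. Let $\varrho$ be the distance from the origin in $\R\times\Sigma$. Let $G(t,z)$ be the Green function with pole at the origin, normalized by $G\sim1/(2\varrho)$ there. At infinity, $G\sim1/(2b\varrho)$ \cite{CM}. Put
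$$W=\sum_iG(t-t_i,z).$$
The points $t_i$ consist of $0$ and, for each $j\geq1$, of $N_j=2^{j^2}$ distinct points in $[d_j,d_j+1]$. Here $d_j$ increases very rapidly.

Let $\eta$ be a connection with $d\eta=*dW$ on a circle bundle over the complement of the poles. By LeBrun's extension of the Gibbons--Hawking ansatz \cite{Le}, the metric
$$W(dt^2+g_\Sigma)+W^{-1}\eta^2$$
is K\"ahler, with Ricci form $K\,dA\geq0$. It extends smoothly when a point is added over each pole. It is complete, since $W\geq G$. Let $p$ be the point over the origin. The measures $d\!\vol$ and $S\,d\!\vol$ push forward to $2\pi W\,dt\,dA$ and $2\pi K\,dt\,dA$. In particular, as $s\to\infty$,
$$\int_{\{\varrho<s\}}S\sim8\pi^2(1-b)s.$$

Let $n_j=1+N_1+\cdots+N_j$, and consider two sequences of scales $s$.
\begin{itemize}
\item If $d_j\ll s\ll d_{j+1}/N_{j+1}$, then $W\sim A/\varrho$ where $\varrho$ is comparable to $s$, with $A=n_j/(2b)$. The set $\{\varrho<s\}$ is asymptotic to the ball of radius $2\sqrt{As}$, and its volume is asymptotic to $4\pi^2Abs^2$.
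\item If $s=d_{j+1}\sqrt{n_j/N_{j+1}}$, then $W\sim A'$ where $\varrho$ is comparable to $s$, with $A'=N_{j+1}/(2bd_{j+1})$. The set $\{\varrho<s\}$ is asymptotic to the ball of radius $\sqrt{A'}s$, and its volume is asymptotic to $\frac83\pi^2A'bs^3$.
\end{itemize}
In both cases the region $\varrho\ll s$ is negligible. Indeed, $W\leq C_\Sigma(A/\varrho+A')$ for $2d_j\leq\varrho\leq s$, while the diameter and volume of $\{\varrho\leq2d_j\}$ stay bounded as $d_{j+1}\to\infty$. So $\theta$ tends to $8(1-b)/b$ along the first sequence, and to $3(1-b)/b$ along the second. This proves Theorem \ref{nolimit}.

\section{The case of quadratic scalar curvature decay}

Proof of Theorem \ref{gap}:

We first solve the Poisson equation. As $M$ may be parabolic, we need an estimate that does not involve a global Green function.

\begin{lemma}\label{poisson}
There is $K=K(n)$ with the following property. Let $f\geq0$ be bounded and vanish outside $B_r$. Let $\Omega\supset B_{Kr}$ be a bounded smooth domain, and let $\Delta w=f$ with $w|_{\partial\Omega}=0$. Then
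$$\fint_{B_r}\Big|w-\fint_{B_r}w\Big|\leq CE,\qquad\text{where }E=r^2\fint_{B_r}f.$$
\end{lemma}
\begin{proof}
Put $w_0=\int_0^{r^2}P_tf\,dt\geq0$ and $h=w+w_0$. By the heat kernel bounds, $\fint_{B_r}w_0\leq E$, $w_0\leq CE$ outside $B_{2r}$, and
$$0\leq\Delta h=P_{r^2}f\leq CE/r^2.$$
Let $N=r\sup_{B_{2r}}|\nabla h|$. On $\Omega\setminus B_{2r}$, the maximum principle gives $h\geq w\geq\min_{\partial B_{2r}}w$. Hence $h-h(p)+C(N+E)\geq0$ on all of $\Omega$. Applying (\ref{grad}) to this function on $B_{Kr}$, we get
$$N\leq C(N+E)/K+CKE.$$
For $K$ large, this gives $N\leq CE$, and the lemma follows.
\end{proof}

\begin{lemma}\label{annuli}
There are a solution of $\Delta u=S$ on $M$, radii $s_j\to\infty$ and constants $L_j$ such that, for every $\Lambda>1$,
\begin{equation}\label{flat}
\sup_{B_{s_j}\setminus B_{s_j/\Lambda}}\big(|u-L_j|+s_j|\nabla u|\big)\to0.
\end{equation}
\end{lemma}
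\begin{proof}
Solve $\Delta u_i=S1_{B_i}$ with zero boundary values on a domain containing $B_{2Ki}$. For $r\leq i$, split the source into its part on $B_r$ and its parts on $B_{2^kr}\setminus B_{2^{k-1}r}$, $k\geq1$. Apply Lemma \ref{poisson} to the $k$-th part with radius $2^kr$. For $k\geq 1$ we have $E\leq\min(\theta(2^kr),4C_0)$, and the solution is harmonic on $B_{2^{k-1}r}$. By (\ref{grad}), we obtain
$$\fint_{B_r}\Big|u_i-\fint_{B_r}u_i\Big|\leq C\theta(r)+C\sum_{k\geq1}2^{-k}\min(\theta(2^kr),4C_0).$$
After adding constants, a subsequence converges to a solution $u$ with the same bound.

Let $r_j\to\infty$ with $\theta(r_j)\to0$. By volume comparison, $\theta\leq\Lambda^{2n}\theta(r_j)$ on $[r_j/\Lambda,r_j]$. Take $s_j=r_j/\Lambda_j$, where $\Lambda_j\to\infty$ slowly, and $L_j=\fint_{B_{2s_j}}u$. Then $\fint_{B_{2s_j}}|u-L_j|\to0$ and $\theta(2s_j)\to0$. On $B_{2s_j}\setminus B_{s_j/(2\Lambda)}$, the functions $s_j^2S$ are bounded and tend to zero in mean. So their $L^{2n+1}$ averages tend to zero, and (\ref{grad}) gives (\ref{flat}).
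\end{proof}

By the maximum principle, $\sup_{B_{s_j}}u=L_j+o(1)$. Thus $L_j\to L:=\sup u\in(-\infty,\infty]$.

\begin{claim}
$dd^cu=Ric$.
\end{claim}
\begin{proof}
In case (b), $u'-u$ is harmonic. By (\ref{flat}) and the maximum principle, it is at most $o(s_j)$ on $B_{s_j/2}$. By (\ref{grad}) it is constant.

Now assume (a), which is automatic for $n=2$. The form $\sigma=Ric-dd^cu$ is closed and trace free. So $\sigma^2\wedge\omega^{n-2}$ is a negative constant times $|\sigma|^2\omega^n$, whereas $Ric^2\wedge\omega^{n-2}\geq0$. Let $\chi\geq0$ equal $1$ on $B_{s_j/4}$ and be supported in $B_{s_j/2}$, with $|\nabla\chi|\leq C/s_j$. Then
$$C^{-1}\int\chi|\sigma|^2\leq\int\chi\,(Ric^2-\sigma^2)\wedge\omega^{n-2}=-\int d\chi\wedge d^cu\wedge(Ric+\sigma)\wedge\omega^{n-2}.$$
For any cut-off function $\zeta$, the Bochner formula gives
$$\int\zeta^2|\nabla^2u|^2\leq C\int(\zeta^2S^2+|\nabla\zeta|^2|\nabla u|^2).$$
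Hence the average of $|Ric+\sigma|\,1_{\{d\chi\neq0\}}$ over $B_{s_j}$ is $O(s_j^{-2})$. By (\ref{flat}),
$$\int\chi|\sigma|^2=o\big(s_j^{-4}\vol(B_{s_j})\big)=o(1).$$
Thus $\sigma=0$.
\end{proof}

Suppose that $M$ is not Ricci flat. Then $u$ is a nonconstant psh function, and $u<L$. For $u(p)<t<L$, let $\Omega_t$ be the component of $\{u<t\}$ containing $p$. These domains exhaust $M$, and they are relatively compact by (\ref{flat}). Define
$$I(t)=\min\Big\{\int_{\Omega_t}|h|^2:\ h\in\mathcal O(\Omega_t),\ h(p)=1\Big\}.$$
This is the reciprocal of the Bergman kernel at $p$. It is positive and nondecreasing, and it is left continuous by a normal families argument.

\begin{lemma}\label{concave}
$\log I$ is concave on $(u(p),L)$.
\end{lemma}
\begin{proof}
This is a form of Berndtsson's theorem \cite{B}. Following Guan--Zhou \cite{GZ}, we deduce it from the optimal $L^2$ extension theorem, in the following special case of \cite{ZZ}. Let $\mathcal X$ be a weakly pseudoconvex K\"ahler manifold with a holomorphic submersion onto a disc $D$, and let $\mathcal L$ be a line bundle with a smooth semipositive metric. Then every $L^2$ holomorphic section of $K_{\mathcal X/D}\otimes\mathcal L$ on the central fiber extends to $\mathcal X$, so that the average over $D$ of the squared fiberwise norms is at most the squared norm on the central fiber.

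Let $D=\{|\zeta-t|<\delta\}$, where $u(p)<t-\delta$ and $t+\delta<t_1<L$. Set
$$\mathcal X=\{(q,\zeta)\in\Omega_{t_1}\times D:\ u(q)<\mathrm{Re}\,\zeta\}.$$
It has the smooth psh exhaustion $-\log(\mathrm{Re}\,\zeta-u)-\log(\delta^2-|\zeta-t|^2)$. Take $\mathcal L=K_M^{-1}$, whose curvature is $Ric\geq0$, so that the sections are functions. Extend the minimizer for $I(t)$ by zero to the other components of the central fiber. We obtain $H\in\mathcal O(\mathcal X)$ with $H(p,t)=1$ and
$$\fint_DI(\mathrm{Re}\,\zeta)\,|H(p,\zeta)|^2\leq I(t).$$
Jensen's inequality and the subharmonicity of $\log|H(p,\cdot)|$ give $\fint_D\log I(\mathrm{Re}\,\zeta)\leq\log I(t)$. As $I$ is lower semicontinuous, $\log I(\mathrm{Re}\,\zeta)$ is superharmonic. This proves the lemma.
\end{proof}

We also need the Calabi--Yau volume estimate, which holds since $M$ is noncompact:
$$\vol(B_s)\leq C\frac sr\vol(B_r)\qquad(s\leq r).$$
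If $B_r\subset\Omega_t$, the mean value inequality gives $I(t)\geq C^{-1}\vol(B_r)$. So $I(t)\to\infty$ as $t\to L$. By Lemma \ref{concave}, it follows that $L=\infty$, and that $\log I$ is Lipschitz on $[u(p)+1,\infty)$.

Fix $\Lambda>2$. By (\ref{flat}), there are positive numbers $\epsilon_j\to0$ such that
$$\Omega_{L_j-\epsilon_j}\subset B_{s_j/\Lambda},\qquad B_{s_j}\subset\Omega_{L_j+\epsilon_j}.$$
Let $h$ be the minimizer for $I(L_j+\epsilon_j)$. By the mean value inequality,
$$I(L_j-\epsilon_j)\leq\int_{B_{s_j/\Lambda}}|h|^2\leq C\frac{\vol(B_{s_j/\Lambda})}{\vol(B_{s_j})}\int_{B_{s_j}}|h|^2\leq\frac C\Lambda I(L_j+\epsilon_j).$$
But $I(L_j-\epsilon_j)/I(L_j+\epsilon_j)\to1$, because $\log I$ is Lipschitz. For $\Lambda>C$ this is a contradiction, and Theorem \ref{gap} is proved.

\begin{thebibliography}{99}
\bibitem{AKL} M. Anderson, P. Kronheimer and C. LeBrun, \emph{Complete Ricci-flat K\"ahler manifolds of infinite topological type}, Comm. Math. Phys. 125 (1989).
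\bibitem{AC} V. Apostolov and C. Cifarelli, \emph{Hamiltonian 2-forms and new explicit Calabi--Yau metrics and gradient steady K\"ahler--Ricci solitons on $\C^n$}, arXiv:2305.15626.
\bibitem{B} B. Berndtsson, \emph{Subharmonicity properties of the Bergman kernel and some other functions associated to pseudoconvex domains}, Ann. Inst. Fourier 56 (2006).
\bibitem{CC} J. Cheeger and T. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996).
\bibitem{CM} T. Colding and W. Minicozzi, \emph{Large scale behavior of kernels of Schr\"odinger operators}, Amer. J. Math. 119 (1997).
\bibitem{DWZ} X. Dai, G. Wei and Z. Zhang, \emph{Local Sobolev constant estimate for integral Ricci curvature bounds}, Adv. Math. 325 (2018).
\bibitem{De} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book.
\bibitem{GZ} Q. Guan and X. Zhou, \emph{A solution of an $L^2$ extension problem with an optimal estimate and applications}, Ann. of Math. 181 (2015).
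\bibitem{HZ} T. Hao and J. Zhu, \emph{A counterexample to Yau's conjectured asymptotic scalar-curvature integral bound}, arXiv:2609.06533.
\bibitem{Ha} K. Hattori, \emph{The nonuniqueness of the tangent cones at infinity of Ricci-flat manifolds}, Geom. Topol. 21 (2017).
\bibitem{JL} W. Jiang and G. Liu, \emph{An $L^1$ bound for Ricci curvature on K\"ahler manifolds}, arXiv:2610.28142.
\bibitem{Jo} D. Joyce, \emph{Compact manifolds with special holonomy}, Oxford Univ. Press, 2000.
\bibitem{Le} C. LeBrun, \emph{Explicit self-dual metrics on $\mathbb{CP}_2\#\cdots\#\mathbb{CP}_2$}, J. Differential Geom. 34 (1991).
\bibitem{LT} E. Lerman and S. Tolman, \emph{Hamiltonian torus actions on symplectic orbifolds and toric varieties}, Trans. Amer. Math. Soc. 349 (1997).
\bibitem{Li} P. Li, \emph{Geometric analysis}, Cambridge Univ. Press, 2012.
\bibitem{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986).
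\bibitem{YLi} Y. Li, \emph{SYZ geometry for Calabi-Yau 3-folds: Taub-NUT and Ooguri-Vafa type metrics}, arXiv:1902.08770.
\bibitem{L1} G. Liu, \emph{Complete K\"ahler manifolds with nonnegative Ricci curvature}, arXiv:2404.08537.
\bibitem{L2} G. Liu, \emph{Complete K\"ahler manifolds with nonnegative Ricci curvature II}, arXiv:2510.10600.
\bibitem{MSY} N. Mok, Y.-T. Siu and S.-T. Yau, \emph{The Poincar\'e--Lelong equation on complete K\"ahler manifolds}, Compositio Math. 44 (1981).
\bibitem{Ni} L. Ni, \emph{An optimal gap theorem}, Invent. Math. 189 (2012).
\bibitem{NST} L. Ni, Y. Shi and L.-F. Tam, \emph{Poisson equation, Poincar\'e--Lelong equation and curvature decay on complete K\"ahler manifolds}, J. Differential Geom. 57 (2001).
\bibitem{P} X. Pang, \emph{A sharp integral criterion for Ricci pinching at infinity on complete K\"ahler manifolds}, arXiv:2612.41072.
\bibitem{SC} L. Saloff-Coste, \emph{Aspects of Sobolev-type inequalities}, Cambridge Univ. Press, 2002.
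\bibitem{Xu} G. Xu, \emph{Integral of scalar curvature under volume collapse}, arXiv:2609.10160.
\bibitem{Y} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978).
\bibitem{ZZ} X. Zhou and L. Zhu, \emph{An optimal $L^2$ extension theorem on weakly pseudoconvex K\"ahler manifolds}, J. Differential Geom. 110 (2018).
\end{thebibliography}

\end{document}
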